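\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Universal Hot Ice Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A hot ice computer processes data by collisions between growing crystals. Its known logical gates cannot be cascaded. We determine, in the geometric model of nucleation and growth, exactly when a single crystallizing substance can compute every Boolean circuit: this happens if and only if its convex growth shape is not a disc centred at the seed. Arbitrarily weak anisotropy and three seed orientations suffice. A circuit of size $N$ is evaluated in time $O(N)$ in a dish of area $O(N^2)$ with no channels or obstacles, and the required precision does not depend on $N$. If channels are allowed, all seeds can be immersed at once, at polynomial cost. When the result is read as a crystal orientation, three orientations are also necessary.

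\vspace{0.5cm}
\noindent
\textbf{Keywords:} crystallization, anisotropic growth, logical gates, universality, unconventional computing, physics of computation
\end{abstract}

\section{Introduction}

Many physical media can implement one logical gate. It is much harder to make a medium pass the result on to the next gate by itself, especially when each of its sites can change state only once. Earlier work on computing by growth falls into three groups.

Laboratory prototypes use ordinary materials. Adamatzky~\cite{hotice} showed that supersaturated sodium acetate, or hot ice, constructs Voronoi diagrams, approximates shortest paths, and implements {\sc and} and {\sc or} gates. He pointed out that the gates cannot be cascaded, and left open whether a three-valued operation derived from them could be used in circuits. An {\sc xor} gate has been made in a precipitating medium~\cite{xor}, and a half-adder has been simulated for liquid crystal fingers~\cite{fingers}.

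Discrete growth models reach universality through their local rules. Examples are Life without Death~\cite{lwd}, reversible aggregation~\cite{ra}, and crystals assembled from many kinds of designed tiles~\cite{winfree}. Simple front propagation, such as Eden growth, reduces instead to a shortest path problem and can be simulated quickly in parallel~\cite{machta}.

Geometric models describe a crystal only by its speed in each direction. Round crystals of equal speed form a Johnson--Mehl tessellation~\cite{jm}. Round crystals of unequal speeds form the diagrams of Schaudt and Drysdale~\cite{schaudt}. Differently oriented anisotropic crystals can shield one another, an effect studied in transformation kinetics~\cite{birnie}. The result closest to ours is that of Eppstein and Erickson~\cite{ee}, who simulated circuits by motorcycle graphs. These consist of rays that stop on meeting another ray's trace, and can be seen as crystals of zero width. A crystal of positive width behaves differently, since it spreads sideways, grows around obstacles, and leaves no liquid for later signals.

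Our aim is to find which crystals of positive width can compute. We show that all of them can, except the perfectly round ones. To our knowledge this is the first universality result for the free growth of one convex shape. Signals that block one another come from~\cite{lwd,ee}. Representing bits by early and late arrival is also known, and was recently used for the planar majority rule~\cite{majority}. The new ingredients are a way to confine signals to narrow tracks without walls, however weak the anisotropy, and a relay that uses a third orientation to overcome monotonicity. All results are theoretical.

Section~\ref{methods} defines the model and states the theorem. Section~\ref{limits} proves its negative parts. We choose the orientations in Sect.~\ref{orient} and design the gates in Sect.~\ref{gates}. The design is realized without obstacles in Sect.~\ref{dish}, and with simultaneous seeding in Sect.~\ref{walls}. Section~\ref{discussion} discusses the scope of the results.

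\section{Methods}
\label{methods}

A \emph{container} $\Omega$ is a compact connected polygonal region, possibly with holes. A substance has a \emph{growth shape} $K$, a compact convex set with the origin in its interior. An undisturbed crystal of age $t$ is a rotated copy of $tK$. We call $K$ \emph{round} if it is a disc centred at the origin. A crystal of shape $X$ advances by a vector $z$ in time
$$g_X(z)=\min\{t\ge0: z\in tX\}.$$
This function is subadditive and positively homogeneous.

Crystallization is induced by finitely many pins. Each carries a \emph{seed} $s$ with a site $p_s\in\Omega$, an immersion time $t_s$, and an \emph{orientation}, which is an angle of rotation of $K$. We write $g_s$ for the function $g$ of the rotated shape.

A \emph{history} consists of a continuous freezing time $T:\Omega\to\mathbf R$ and closed \emph{grains} $G_s$ that cover $\Omega$ and obey three rules.
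\begin{itemize}
\item[(G1)] \emph{A crystal grows from its seed, through liquid.} Each $z\in G_s$ is reached from $p_s$ by a \emph{growth curve} $\gamma:[t_s,T(z)]\to G_s$ with $T(\gamma(t))=t$ and $g_s(\gamma(t')-\gamma(t))\le t'-t$ for $t\le t'$.
\item[(G2)] \emph{A seed freezes its site, unless the site is already solid:} $T(p_s)\le t_s$.
\item[(G3)] \emph{Fronts do not wait.} For every segment $[z,z']\subset\Omega$,
$$T(z')-T(z)\le\max\{g_s(z'-z): G_s\text{ meets }[z,z']\}.$$
\end{itemize}
A grain may be empty. Points that belong to two grains form the \emph{bisectors}. We do not assume that the history is unique, and our circuits work in every history.

\begin{lemma}
\label{exist}
Every nonempty set of seeds has a history.
\end{lemma}

\begin{proof}
Let $d$ be the shortest path distance in $\Omega$, and let $d_s$ be the same with lengths measured by $g_s$. For $m\ge4$ take a finite set $Z_m\subset\Omega$ that contains all pin sites and is $m^{-2}$-dense for $d$. Call two points neighbours if $d\le1/m$. Seed $s$ bids the time $t_s$ for $p_s$. A point $v$ taken by $s$ at time $t$ bids $t+d_s(v,v')$, on behalf of $s$, for each neighbour $v'$. Each point $v$ goes to its earliest bid $T_m(v)$, with ties broken by a fixed order of the seeds.

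Cut a shortest path into $O(m)$ pieces of length at most $1/(2m)$, and move the cut points into $Z_m$. This gives a chain of neighbours and changes the length by $O(1/m)$. Hence $|T_m(v)-T_m(v')|=O(d(v,v')+1/m)$. Pass to a subsequence along which each set $\{(v,T_m(v)):v\text{ is taken by }s\}$ is empty or converges in the Hausdorff metric. By the estimate, the union of the limits is the graph of a continuous function $T$. Let $G_s$ be the projection of the limit for $s$.

Rule (G2) passes to the limit. Chains of winning bids, parametrized by time, are uniformly Lipschitz, and their limits are the curves in (G1). For (G3), cut $[z,z']$ as above. For large $m$, the points of the resulting chain are taken only by seeds whose limit grains meet $[z,z']$. Adding the bids along the chain gives the inequality.
\end{proof}

A \emph{processor} is a container with some permanent pins and at most one further pin for each input variable. As in~\cite{hotice}, that pin is present exactly when the variable is {\sc True}. The output can be read in two ways.
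\begin{itemize}
\item The \emph{bisector reading}, used for the {\sc and} gate in~\cite{hotice}, is {\sc True} if a given segment, the \emph{window}, meets at least two grains. Otherwise it is {\sc False}.
\item The \emph{orientation reading} is {\sc False} if all grains at a given point have a designated orientation, and {\sc True} if none has.
\end{itemize}
A processor \emph{computes} $f$ if, for every input $x$, every history gives the reading $f(x)$. Time is counted from the first immersion until $\Omega$ is solid. The size of a Boolean circuit is its total number of inputs and gates of fan-in at most two.

\begin{theorem}
\label{main}
Let $K$ be a growth shape.
\begin{enumerate}
\item If $K$ is not round, there are three orientations and a number $\delta>0$ such that every Boolean circuit of size $N$ is computed with these orientations, under both readings, in each of the following ways.
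\begin{enumerate}
\item In a convex container of area $O(N^2)$, with $O(N^2)$ pins, in time $O(N)$. The site, time and angle of every seed may be in error by $\delta$.
\item With all pins immersed at the same moment, in a system of channels of width at least one that fits in area $O(N^4)$, in time $O(N^2)$.
\end{enumerate}
The orientations, $\delta$ and the implied constants depend only on $K$.
\item If $K$ is round, no processor computes {\sc xor} under either reading.
\item For any $K$, no processor with two orientations computes {\sc xor} under the orientation reading.
\end{enumerate}
\end{theorem}

In part 1(a), orientations are of course read to within the error $\delta$.

\section{Limits of round crystals and of two orientations}
\label{limits}

\begin{proposition}
\label{round}
Let $K$ be round and let $f$ be computed under the bisector reading. If $f(x)$ is {\sc False} and at least two variables are {\sc True} in $x$, then one of these can be made {\sc False} without changing $f$.
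\end{proposition}

\begin{proof}
Put $\tau_s(z)=t_s+d_s(p_s,z)$, $T=\min_s\tau_s$ and $G_s=\{\tau_s=T\}$. All the $d_s$ coincide, so a shortest path from $p_s$ to a point of $G_s$ stays in $G_s$. Thus we have a history. If the window meets only $G_s$, then $\tau_s<\tau_{s'}$ on the window for every other seed $s'$. This remains true when we switch off a variable whose pin is not $s$.
\end{proof}

This excludes {\sc nand} and {\sc xor}. It also excludes both the parity of three bits and its negation, so exchanging the output values does not restore universality.

It answers the question left in~\cite{hotice} for round growth. The operation $\star$ defined there acts on liquid $0$, crystal $c$ and bisector $b$. It has $0\star0=0$ and $c\star c=b$, and all its other values are $c$. For $x,y\in\{0,c\}$, the expression $(x\star y)\star c$ equals $b$ exactly when $x\ne y$. So no container can realize even this two-stage cascade.

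The next argument is the monotone coupling familiar from two-type Richardson growth~\cite{hp}.

\begin{proposition}
\label{two}
Suppose that all seeds without the designated orientation have the same shape. Then a function computed under the orientation reading is, in each variable, either nondecreasing or nonincreasing.
\end{proposition}

\begin{proof}
Call seeds of the designated orientation red and the others blue. Run the process of Lemma~\ref{exist} with ties broken in favour of red. Let $\alpha(v)$ and $\beta(v)$ be the times at which $v$ becomes red and blue, one of them being infinite. Add a red seed or remove a blue one, and mark the new times by primes. We claim that $\alpha'\le\alpha$ and $\beta\le\beta'$. Suppose not, and let $t$ be the earliest time of a violation.

Let $\alpha(v)=t<\alpha'(v)$. The winning red bid came from a seed or from a point taken before $t$. So in the new process $v$ receives a red bid of at most $t$. It must then have become blue strictly before $t$. As $\beta(v)=\infty$, this is an earlier violation.

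Let $\beta'(v)=t<\beta(v)$. In the same way, $v$ receives a blue bid of at most $t$ in the old process. Hence $\alpha(v)\le t$, while $\alpha'(v)=\infty$. This has just been excluded.

So red points stay red. Take limits for both seed sets along one subsequence. A point that lies only in red grains in the first history then lies in a red grain in the second.
\end{proof}

The hypothesis holds if $K$ is round or if only two orientations occur. Parts 2 and 3 of Theorem~\ref{main} follow.

\section{Selecting three orientations}
\label{orient}

From now on $K$ is not round. Picture a straight line sweeping over the dish. We choose orientations $A$ and $B$ that just outrun the line, in two different directions, and an orientation $C$ that just fails to keep up with it.

Let $h(\theta)=\max_{z\in K}z\cdot(\cos\theta,\sin\theta)$ be the support function of $K$. It is positive, Lipschitz and not constant. It is differentiable outside a countable set, and at a point of differentiability the maximizer is unique~\cite{schneider}. After rotation by $-\theta$ this maximizer is $(h(\theta),h'(\theta))$.

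The set where $h'>0$ has positive measure. It meets each level set of $h$ only in isolated points of that level set, so $h$ takes uncountably many values on it. We can therefore choose $\theta_1$ such that $h'(\theta_1)>0$ and $h$ is differentiable wherever it equals $h(\theta_1)$. Let $\theta_2$ be the first return to this level after $\theta_1$. Then $h'(\theta_2)\le0$.

Let $A$ and $B$ be the rotations of $K$ by $-\theta_1$ and $-\theta_2$. The vectors $e_A=(h(\theta_1),h'(\theta_1))$ and $e_B=(h(\theta_1),h'(\theta_2))$ are linearly independent. \emph{From here on we use them as the coordinate basis}, so $e_A=(1,0)$ and $e_B=(0,1)$. Distances are measured in the maximum norm $|\cdot|$ of these coordinates.

Let $\lambda(z)$ be the sum of the two coordinates of $z$, so that $|\lambda(z)|\le2|z|$. The maximum of $\lambda$ on $A$ is $1$ and is attained only at $e_A$. The same holds for $B$ and $e_B$. For a small $\varepsilon>0$ define
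$$u(z)=\frac{T(z)-(1+\varepsilon)\lambda(z)}{\varepsilon},\qquad
\varphi_X(z)=\frac{g_X(z)-(1+\varepsilon)\lambda(z)}{\varepsilon}.$$
The \emph{lag} $u$ measures how long after the passage of the sweeping line a point freezes. By (G1), if $z$ precedes $z'$ on a growth curve of shape $X$, then
\begin{equation}
\label{gain}
u(z')-u(z)\ge\varphi_X(z'-z).
\end{equation}
Fix $\eta=10^{-6}$, $k_A=k_B=-1$ and $k_C=1000$.

\begin{lemma}
\label{shapes}
There are $\varepsilon>0$, a rotation $C$ of $K$, and a vector $e_C$ with $\lambda(e_C)=1$ and $|e_C-e_A|\le\eta$, such that for $X\in\{A,B,C\}$:
\begin{itemize}
\item[(i)] $\varphi_X\ge k_X\lambda$, with equality on the ray $\{re_X:r\ge0\}$;
\item[(ii)] if $|z|\le5$ and $\varphi_X(z)\le40$, then $z$ is within $\eta$ of this ray;
\item[(iii)] $\varphi_C(z)\ge500|z|$ for all $z$.
\end{itemize}
\end{lemma}

\begin{proof}
For $X=A,B$ we have $g_X\ge\lambda$, with equality exactly on the ray of $e_X$. This gives (i) for these shapes. Since $h'(\theta_1)>0$, there are angles $\theta$, tending to $\theta_1$ as $\varepsilon\to0$, with $h(\theta)=h(\theta_1)/(1+1001\varepsilon)$. Let $C$ be the rotation of $K$ by $-\theta$. Let $e_C$ be a maximizer of $\lambda$ on $C$, rescaled so that $\lambda(e_C)=1$. Then $g_C\ge(1+1001\varepsilon)\lambda$, with equality on the ray of $e_C$, which is (i) for $C$.

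As $\varepsilon\to0$, we have $g_C\to g_A$ uniformly on bounded sets. Also $e_C\to e_A$, because the maximizer on $A$ is unique. Consider the points with $|z|\le5$ at distance at least $\eta/2$ from the ray of $e_A$. By compactness there is $\kappa>0$ such that, for all small $\varepsilon$, both $g_A-\lambda$ and $g_C-\lambda$ are at least $\kappa$ at these points. There $\varphi_A,\varphi_C\ge\kappa/\varepsilon-10>500$. The same argument applies to $B$, and (ii) follows.

For (iii) we may assume $|z|=1$. If $z$ is within $1/4$ of the ray of $e_A$, then $\lambda(z)\ge3/4$ and (i) applies. Otherwise the previous estimate applies.
\end{proof}

We fix this $\varepsilon$, which depends only on $K$. Along their rays, crystals $A$ and $B$ gain on the sweeping line and $C$ falls behind it. Away from the rays all three fall far behind.

\section{Implementation of cascadable logical gates}
\label{gates}

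A \emph{lattice circuit} has nodes $(i,j)$ in a square of $\mathbf Z^2$, with values $v(i,j)$. A node is either an input or the conjunction of up to two arguments. One possible argument is $v(i,j-1)$. The other is either $v(i-1,j)$ or its negation. An empty conjunction is {\sc True}. The following embedding is routine, and relies on the standard crossing of wires by planar logic~\cite{gold}.

\begin{lemma}
\label{lattice}
A circuit of size $N$ can be converted, in logarithmic space, into an equivalent lattice circuit of side $O(N)$ with one node per input.
\end{lemma}

\begin{proof}
Regard $i+j$ as a layer and $i-j$ as a position. From one layer to the next, a bit can move left, right or both ways. It can be negated when moving right, and two bits that meet can be conjoined. A zigzag keeps a bit in place. Thus in a list of bits we can duplicate, delete or negate entries and conjoin neighbours.

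With $m=\neg(x\wedge y)$, the steps $(x,y)\to(x,m,m,y)\to(x\wedge m)\vee(m\wedge y)$ compute $x\oplus y$. Then $(x,y)\to(x,x\oplus y,x\oplus y,y)\to(y,x)$ exchanges neighbours. So every map from two bits to two bits fits in a brick of one fixed size. Stack the bricks as in a wall, each receiving one bit from each of the two below it. This simulates a square array whose cells pass one bit along their row and one along their column.

Rewrite the circuit with {\sc nor} gates, and number its inputs and gates in topological order. Row $k$ carries value $k$ onwards from the diagonal. Column $j$ collects the disjunction of those rows $k<j$ that feed gate $j$. The diagonal cell negates this bit, or supplies an input, and sends the result along row $j$. Each brick is determined by looking up one gate or wire.
\end{proof}

\begin{figure}[t]
\centering
\setlength{\unitlength}{1.15cm}
\begin{picture}(9,3.1)(-0.5,-0.5)
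\put(-0.25,0){\vector(1,0){3.5}}\put(-0.25,0){\circle*{0.1}}
\put(2,-0.25){\vector(0,1){2.5}}\put(2,-0.25){\circle*{0.1}}
\put(3,-0.25){\vector(0,1){1.5}}\put(3,-0.25){\circle*{0.1}}
\put(2.75,1){\vector(1,0){2.5}}\put(2.75,1){\circle*{0.1}}
\put(5,0.75){\vector(0,1){1.5}}\put(5,0.75){\circle*{0.1}}
\put(0.75,2){\vector(1,0){3.5}}\put(0.75,2){\circle*{0.1}}
\put(4.75,2){\vector(1,0){3.5}}\put(4.75,2){\circle*{0.1}}
\put(0.3,0.12){$H(i,j)$}\put(1.65,1){$U$}\put(3.08,0.4){$V$}
\put(3.9,1.1){$J$}\put(5.08,1.4){$V'$}
\put(2.4,2.12){$H(i,j+1)$}\put(5.9,2.12){$H(i+1,j)$}
\end{picture}
\caption{Tracks of node $(i,j)$ and its two connections. Dots are seeds. Horizontal tracks have orientation $A$ and vertical tracks have orientation $B$.}
\label{cell}
\end{figure}

We now replace a lattice circuit by \emph{working seeds}. To give a seed at $p$ the \emph{lag} $\ell$ means to immerse it at time $(1+\varepsilon)\lambda(p)+\varepsilon\ell$. Place node $(i,j)$ at $i(5,2)+j(1,2)$. Relative to this point, take the directed segments
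$$H:(0,0)\to(3,0),\qquad U:(2,0)\to(2,2),$$
$$V:(3,0)\to(3,1),\qquad J:(3,1)\to(5,1),\qquad V':(5,1)\to(5,2).$$
Extend each by $1/4$ at both ends to obtain a \emph{track} (Fig.~\ref{cell}). At the start of each track put a seed of lag $0$, with orientation $A$ if the track is horizontal and $B$ if it is vertical. We omit $U$, or the chain $V,J,V'$, when the circuit does not use that connection. The seed $H$ of an input node is the input pin.

For a negated connection, replace $J$ by a \emph{relay} of two seeds. Put $\rho=1/4000$ and $q=(3+\rho,1)$.
\begin{itemize}
\item Seed $R$ lies at $q-2\rho e_C$ and has orientation $C$ and lag $-1$. Its track extends from this site by the vector $e_C/100$.
\item Seed $J'$ lies at $q$ and has orientation $A$ and lag $0$. Its track ends where that of $J$ did.
\end{itemize}
If $R$ is not blocked, it freezes $q$ before $J'$ is immersed, and then falls behind. If $R$ is blocked, $J'$ grows.

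The \emph{core} of the track of $R$ is the part from its site to $q$. The core of any other track is the track without its last stretch of length $1/10$. For a working seed $s$ of lag $\ell_s$ and orientation $X$, define its \emph{scheduled lag}
$$\nu_s(z)=\ell_s+k_X\lambda(z-p_s).$$
On the track this is the lag of undisturbed growth, and $\nu_s\le0$ on the core. The following table defines parents and children.
$$
\begin{array}{llccc}
\text{parent}&\text{child}&\text{contact point}&\nu_{\rm parent}&\nu_{\rm child}\\ \hline
H&U&(2,0)&-9/4&-1/4\\
U&H(i,j+1)&(2,2)&-9/4&-5/4\\
H&V&(3,0)&-13/4&-1/4\\
V&J&(3,1)&-5/4&-1/4\\
J&V'&(5,1)&-9/4&-1/4\\
V'&H(i+1,j)&(5,2)&-5/4&-1/4\\ \hline
V&R&(3,1)&-5/4&-3/4\\
R&J'&q&-1/2&0\\
J'&V'&(5,1)&-2+\rho&-1/4
\end{array}
$$
Each $\nu_s$ is $2000$-Lipschitz. Therefore
\begin{equation}
\label{margin}
\nu_{\rm child}-\nu_{\rm parent}>0.4\quad\text{within $5\eta$ of the contact point.}
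\end{equation}

The full pattern has horizontal period $4$. On the line of $H$, verticals arrive at abscissae $0,1$ and leave at $2,3$, modulo $4$. On the line of $J$, the segments $U$ pass through the gaps between the segments $J$. So the unextended segments meet only as listed. As their endpoints are integral, the tracks of disjoint segments are at least $1/2$ apart. Since also $\rho=250\eta$, the layout has these properties.
\begin{itemize}
\item[(P1)] If a point of the core of $s$ is within $\eta$ of the track of $s'\ne s$, then $s'$ is a parent or a child of $s$. If it is a child, the point is within $5\eta$ of their contact point.
\item[(P2)] Let $s'$ be a parent of $s$ with orientation $A$ or $B$. The line of $s'$ separates the $\eta$-neighbourhood of $p_s$ from the tracks of the children of $s$. Points of this line within $\eta$ of the track of $s$ lie in the core of $s'$, within $5\eta$ of the contact point.
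\item[(P3)] All cores are at distance at least $1/10$ from the far ends of all $A$ and $B$ tracks.
\end{itemize}
The window is the segment from $(5/4,0)$ to $(7/4,0)$ on the track $H$ of the output node. For this seed, the line in (P2) also separates the window from the $\eta$-neighbourhood of $p_s$. Orientation is read at an end of the window, with $A$ designated.

The parent relation is acyclic. Call a working seed \emph{open} if it is present and none of its parents is open. Suppose that $H(i,j)$ is open exactly when $v=v(i,j)$ is {\sc True}. Then the seeds after it are open under the following conditions:
$$U:\ \neg v;\qquad V,J,V':\ \neg v,\ v,\ \neg v;\qquad V,R,J',V':\ \neg v,\ v,\ \neg v,\ v.$$
The next seed $H$ is open when none of its incoming seeds $U,V'$ is. By induction, \emph{every seed $H$ is open exactly when its node is {\sc True}.}

It remains to make the crystals follow this rule. We isolate three conditions that suffice. Here $p_s$, $\ell_s$ and the orientation $X$ of a seed mean the designed values, while $g_s$ belongs to the actual seed. Let $\Omega_0\subset\Omega$ contain all cores, and call a point \emph{early} if it lies in $\Omega_0$ and has $u\le2$.
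\begin{itemize}
\item[(F1)] Each working seed that is present has $u(p_s)\le\ell_s+\eta$, and $|g_s(z)-g_X(z)|\le\varepsilon\eta$ for $|z|\le5$. Both ends of the window are early.
\item[(F2)] If the grain of a working seed $s$ has an early point $z$, then $u(p_s)\ge\ell_s-\eta$. Moreover, $z$ is the end of a curve in $\Omega$ that starts within $\eta$ of $p_s$, stays within $\eta$ of the track of $s$, and has $u\ge\nu_s-\eta$ throughout.
\item[(F3)] Every other seed has orientation $C$. The early points of its grain are within $1/50$ of its site, and those on cores have $u\ge1/2$.
\end{itemize}

\begin{lemma}
\label{logic}
In a history satisfying (F1)--(F3), both readings are {\sc False} if the output seed is open, and both are {\sc True} otherwise.
\end{lemma}

\begin{proof}
We prove two claims by induction along the parent relation.
\begin{itemize}
\item[(a)] If $s$ is open, its core meets no grain except $G_s$, and $u\le\nu_s+2\eta$ on the core.
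\item[(b)] If $s$ is not open, $G_s$ has no early point on the track of a child. If $s$ is also the output seed, $G_s$ has no early point in the window.
\end{itemize}

Let $s$ be open. Let $z$ be a point of its core such that no point of the core strictly before $z$ lies in another grain. By (G3) and continuity, $T(z)\le T(p_s)+g_s(z-p_s)$. Then (F1) and Lemma~\ref{shapes}(i) give $u(z)\le\nu_s(z)+2\eta\le2\eta$. In particular $z$ is early.

Suppose that $z\in G_{s'}$ with $s'\ne s$. By (F3), $s'$ is a working seed. By (F2) and (P1), it is a parent or a child of $s$. No parent is open, so claim (b) for $s'$ excludes a parent. For a child, (F2) gives $u(z)\ge\nu_{s'}(z)-\eta$, contrary to \eqref{margin}. Hence the core has no first point in another grain. The grains are closed, so it has no such point at all. This proves (a).

Now let $s$ not be open. If it is absent there is nothing to prove, so let $s'$ be an open parent. If $s'$ is a seed $R$, claim (a) gives $u(p_s)=u(q)\le-1/2+2\eta<\ell_s-\eta$. By (F2), $G_s$ has no early points. Otherwise, suppose that $G_s$ has an early point forbidden by (b). By (P2), the curve in (F2) crosses the core of $s'$ within $5\eta$ of the contact point. There $\nu_s-\eta\le u\le\nu_{s'}+2\eta$, contrary to \eqref{margin}. This proves (b).

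If the output seed is open, the window meets only its grain, which has orientation $A$. Suppose it is not open. No other track comes within $\eta$ of the window. So by (F1), (F2) and (b), the ends of the window lie in no working grain. They are $1/2$ apart, so by (F3) they lie in different grains, all of orientation $C$.
\end{proof}

To compute a circuit, we apply this design to its negation.

\section{Computation in a dish without obstacles}
\label{dish}

We prove part 1(a) of Theorem~\ref{main}. Let $\Omega=\Omega_0$ be a parallelogram with sides of length $O(N)$ along $(5,2)$ and $(1,2)$, containing the $1$-neighbourhood of all tracks.

As $\Omega$ is convex, (G3) makes $u$ Lipschitz with a constant that depends only on $K$. Consider a seed $s$ designed to have site $p$, lag $\ell$ and orientation $X$, and subject to errors of at most $\delta$. By (G1) and (G2), we can choose $\delta\le\eta$, depending only on $K$, so that the bound on $g_s$ in (F1) holds and
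\begin{align}
u(z)&\le\ell+\eta&&\text{if }|z-p|\le\delta,\label{up}\\
u(p)&\ge\ell-\eta&&\text{if }G_s\ne\emptyset,\label{alive}\\
u(z)&\ge\ell+\varphi_X(z-p)-\eta&&\text{if }z\in G_s,\ |z-p|\le5.\label{low}
\end{align}

Refine the lattice of nodes until every point of $\Omega$ is within $\delta$ of a lattice point in $\Omega$. At each such lattice point add a \emph{background seed} of orientation $C$. Give it lag $-5$ if it is within $1/100$ of the far end of an $A$ or $B$ track, and lag $1$ otherwise. Seeds of lag $1$ take the place of channel walls, and seeds of lag $-5$ plug the ends. By \eqref{up}, every point is early, (F1) holds, and
\begin{equation}
\label{plug}
u\le-4\quad\text{within $\eta$ of the far end of every $A$ or $B$ track.}
\end{equation}

Consider a growth curve of orientation $C$. As long as it stays within distance $5$ of $p$, inequality \eqref{low} and Lemma~\ref{shapes}(iii) give
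\begin{equation}
\label{small}
500|z-p|\le\varphi_C(z-p)\le2-\ell+\eta.
\end{equation}
So it never gets farther than $1/50$ from $p$. Background grains of lag $-5$ therefore miss all cores, by (P3). Those of lag $1$ have $u\ge1-\eta$. This proves (F3).

For a seed $R$, \eqref{small} gives $|z-p|<0.007$, and Lemma~\ref{shapes}(ii) puts $z$ within $\eta$ of the track. Inequality \eqref{low} and Lemma~\ref{shapes}(i) give $u\ge\nu_s-\eta$. With \eqref{alive}, this is (F2) for $R$.

Now consider a growth curve of orientation $A$ or $B$. As long as it stays within distance $5$ of $p$, \eqref{low} gives $\varphi_X(z-p)\le2+\eta$. So the curve is within $\eta$ of the ray that contains the track, and has $u\ge\nu_s-\eta$. It could leave the $\eta$-neighbourhood of the track only by passing within $\eta$ of the far end. Tracks have length at most $7/2$, so there it would have $u\ge-7/2-3\eta$, contrary to \eqref{plug}. With \eqref{alive}, this completes (F2).

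Lemma~\ref{logic} shows that the output is correct. The area and the number of pins are $O(N^2)$. All lags are bounded and $\lambda$ varies by $O(N)$ on $\Omega$, so the time is $O(N)$. \qed

\medskip
The schedule needs no control during the computation. It is produced by lowering a tilted lid at constant speed, with pins of four lengths for the lags $-5,-1,0,1$. The pins around each node form one of finitely many patterns, fixed by $K$. Since circuit evaluation is P-complete~\cite{ladner}, Lemma~\ref{lattice} gives the following.

\begin{corollary}
For every growth shape that is not round, there is a finite set of pin patterns for which the following problem is P-hard under logarithmic space reductions. Given an array of these patterns in a dish without obstacles, find the orientation of the crystal that occupies a given point.
\end{corollary}

For a round shape the answer is found simply by minimizing $t_s+g_K(z-p_s)$ over the seeds.

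\section{Computation with simultaneous induction}
\label{walls}

We prove part 1(b). Walls replace the background, and delay lines replace the schedule. Keep the working seeds, and add two \emph{probe} seeds of orientation $C$ and lag $1$ at the ends of the window. For a small $w>0$, take the $w$-neighbourhood of the $A$ and $B$ tracks and of the cores of the $C$ tracks. Let $\Omega_0$ be its component that contains the window. The seeds in other components are not ancestors of the output, and we discard them.

Let $s$ be a seed with designed site $p$, lag $\ell$, orientation $X$ and time $t$. Within distance $\eta$ of $p$, beside the channel, cut a serpentine corridor of width $w$. It is closed at one end. At the other end it joins $\Omega_0$ through a \emph{mouth} within $3w$ of $p$. There is room for a length of order $\eta^2/w$, and the corridors of different seeds are disjoint. Let $\Omega$ be the union of $\Omega_0$ and the corridors.

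Let $t_0$ precede the earliest designed time by one unit, so that $t-t_0=O(N)$. Take $w$ to be a sufficiently small constant times $1/N$. By continuity, we can place the pin of $s$ in its corridor so that its least travel time to the mouth is exactly $t-t_0$. All pins are immersed at time $t_0$.

If the pin is present, some point of its mouth freezes by time $t$. To see this, follow a fastest polygonal route from the pin to the mouth. Rules (G2) and (G3) give $T\le t$ up to the first point that lies in another grain. If there is no such point, we are done. If there is one, the growth curve of the other grain passed through the mouth no later.

Conversely, a growth curve of $s$ that ends in $\Omega_0$ first meets the mouth at a time not less than $t$. Let $\gamma$ be its part from that moment on. Every point of the mouth is joined to $p$ by a path of length $O(w)$. So for small $w$, rule (G3) and inequality \eqref{gain} give $u(p)\le\ell+\eta$ and, whenever such a curve $\gamma$ exists,
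\begin{equation}
\label{low2}
u(p)\ge\ell-\eta,\qquad u(z)\ge\ell+\varphi_X(z-p)-\eta\quad\text{for }z\in\gamma.
\end{equation}
This proves (F1), since the probes make the ends of the window early.

Suppose that $\gamma$ ends at an early point. If $X=C$, then $u$ is nondecreasing along $\gamma$, so $u\le2$ on all of it. Thus \eqref{small} holds. As before, this gives (F3) for the probes and (F2) for the seeds $R$.

Let $X=A$; the case $X=B$ is symmetric. A crystal can now wander into other channels, and we must show that it cannot become early there. The container lies within $2\eta$ of the full pattern of tracks $H,U,V,J,V'$. These have length at most $7/2$, collinear ones are at least $1/2$ apart, and transverse ones lie on integer lines. Hence a connected subset of $\Omega$ within $\eta$ of a horizontal or vertical line has diameter less than $4$.

Cut $\gamma$ into successive pieces, ending each piece when it first reaches distance $4$ from its own starting point. The last piece may be incomplete. Suppose that $u$ increases by at most $20$ over a complete piece from $z_0$ to $z_1$. For any $z$ on this piece, \eqref{gain} gives $u(z_1)-u(z)\ge-\lambda(z_1-z)\ge-16$. Hence
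$$\varphi_A(z-z_0)\le u(z)-u(z_0)\le36.$$
By Lemma~\ref{shapes}(ii), the whole piece is within $\eta$ of a horizontal line, which is impossible.

So $u$ increases by more than $20$ over every complete piece. It starts at a value of at least $-1$, and decreases by at most $8$ over the incomplete piece. Since it ends at a value of at most $2$, there is no complete piece. It follows that $|z-p|\le5$ and $u(z)\le2+16$ on $\gamma$. By \eqref{low2} and Lemma~\ref{shapes}, the curve stays within $\eta$ of the ray containing its track, and has $u\ge\nu_s-\eta$. It cannot pass the closed end of its channel. This proves (F2), and Lemma~\ref{logic} applies.

The container has diameter $O(N)$. Each of its points is within path distance $O(N)$ of a permanent pin, so it freezes in time $O(N)$. Rules (G1)--(G3) are unchanged when lengths and times are multiplied by the same factor. A factor $O(1/w)=O(N)$ makes all channels at least one unit wide, and gives area $O(N^4)$ and time $O(N^2)$. This completes the proof of Theorem~\ref{main}. \qed

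\section{Discussion}
\label{discussion}

We proved that a single crystallizing substance can evaluate any Boolean circuit in one freezing, exactly when its growth shape is not round. This extends the isolated {\sc and} and {\sc or} gates of~\cite{hotice} to negation, fan-out, crossing and cascades of any depth. Inputs are still the presence of pins, and the output is still a bisector.

The gates can be cascaded because no crystal carries a signal farther than one track. It only decides whether a fresh crystal will run along the next track. Errors of position and timing therefore do not accumulate, which is why $\delta$ in part 1(a) is independent of the circuit.

The results concern an idealized model. It neglects latent heat, curvature effects, spontaneous nucleation, and branching that changes a crystal's orientation. The powdered pins of~\cite{hotice} produced radial bundles of needles with nearly circular fronts. Those experiments are thus closest to the round case, where Proposition~\ref{round} rules out general cascading. Our construction needs oriented single-crystal seeds, and conditions under which they keep their orientation. We have not tested whether sodium acetate can be operated in this way. The constants were chosen for ease of proof and are far from practical.

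Two mathematical questions remain open. Part 1(a) uses timed immersion and part 1(b) uses walls, and we do not know what can be computed with neither. Also, we proved that three orientations are necessary only for the orientation reading. For the bisector reading, the power of two orientations is not determined.

\end{document}
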